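\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The welfare cost of private valuation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When values are interdependent, a seller may know neither the bidders' signals nor the way they aggregate them. We ask how much welfare a truthful single-item auction can then guarantee. For valuations that are submodular over signals, the best known lower bound on the approximation ratio has been $2$, as it is with public valuation functions. We show that $2$ cannot be attained. Every randomized mechanism has ratio at least $77/38$, already with three bidders, binary signals and additive valuations. Public valuation functions do admit ratio $2$ on this domain, so their privacy has a strictly positive welfare cost. For $d$-self-bounding valuations, where the optimal ratio was known up to a constant factor, we determine it up to an additive constant: it lies between $d+2-o(1)$ and $d+4$. The upper bound is attained by a simple ``welfare-target mechanism.''

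\vspace{1em}
\noindent\textbf{JEL-codes:} D44, D47, D82, C61
\end{abstract}

\maketitle

\section{Introduction}

Interdependence makes efficient auctions difficult. A bidder's information may matter more to her rivals than to herself, so that revealing good news can cost her the object. The standard model of \citet{MilgromWeber1982} softens this difficulty with a strong assumption: signals are private, but the functions that turn signals into values are public. A firm's geological survey is secret, yet everyone knows what each firm would pay for an oil field given all the surveys. \citet*{EGZ2022} drop this assumption and let the valuation functions be private too.

How much does this additional privacy cost? The leading domain is that of valuations that are \emph{submodular over signals} (SOS), meaning that information has diminishing returns. With private SOS valuations, a truthful auction can guarantee one fifth of the optimal welfare, and no auction can guarantee more than one half. \citet{EFMM2024} list shrinking this gap as a primary open problem. The impossibility result, due to \citet{EFFGK2019}, already holds with public valuation functions. It therefore leaves open whether keeping these functions private costs any welfare at all.

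In this paper, we show that it does. No truthful auction for private SOS valuations has approximation ratio below $77/38$, whatever randomization it uses (Theorem~\ref{thm:separation}). Three bidders with binary signals and additive valuations suffice. On the same domain with public valuation functions, \citet{AmerTalgamCohen2021} attain ratio $2$. The margin is small, but it rules out the natural answer to the open problem and separates the two models.

We then turn to the hierarchy of \emph{$d$-self-bounding} valuations of \citet{EFGMM2023}, in which the individual influences of all signals on a value sum to at most $d$ times that value. They show that the optimal ratio is of order $d$ and at least $d+1$. We give a mechanism with ratio $d+4$ (Theorem~\ref{thm:upper}), so the optimal leading constant is one. We also show that $d+1$ is never attainable: the ratio is at least $9/4$ when $d=1$, and at least $d+2-o(1)$ as $d$ grows (Theorem~\ref{thm:lower}).

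All three results rest on one observation. Truthfulness forces each bidder to face a menu that depends only on the \emph{other} bidders' types, so the designer chooses leave-one-out functions that must sum to at most one at every profile. Our lower bounds link profiles that differ in a single bidder's type and add up the resulting inequalities. Our upper bound puts a price on each bidder's influence over her strongest rivals and shows that any excess allocation is paid for by that influence.

We do not find the exact optimal ratio for SOS valuations. Our mechanism is designed for large $d$, and at $d=1$ it only matches the bound of $5$ in \citet{EFMM2024}.

\subsection*{Related Literature}
Efficient auctions with interdependent values exist under single crossing \citep{DasguptaMaskin2000}. Without it, \citet{EFFGK2019} obtain ratio $4$ for public SOS valuations and prove the lower bound of $2$. \citet{AmerTalgamCohen2021} match this lower bound for binary signals. For general signals, \citet*{LuSunZhou2022} obtain $3.315$. \citet{Feldman2026} obtains $3$, and shows that $3$ is optimal among lotteries over deterministic truthful mechanisms. Her lower bound, like our Theorem~\ref{thm:separation}, places three bidders on a cycle. Ours applies to the larger class of mechanisms that are truthful in expectation, and it exploits changes of valuation function rather than long chains of signal levels.

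For private SOS valuations, the ratio has fallen from $O(\log^2 n)$ \citep{EGZ2022} to $5.55$ \citep{EFGMM2023} and then to $5$ \citep{EFMM2024}. Separations between the private and public models are known under single crossing \citep{EGZ2022} and for deterministic mechanisms \citep[Appendix~D]{Feldman2026}. To our knowledge, none was known for randomized single-item auctions with SOS valuations.

Methodologically, our mechanism is closest to the eating mechanism of \citet{EFMM2024}. We follow them in running a separate threshold computation for each bidder, using lower estimates of her rivals' values, and in bounding the total allocation by a dual argument. The shares, the welfare-based threshold and the prices are different. Our Theorem~\ref{thm:lower} reuses a device behind the $d+1$ lower bound of \citet{EGZ2022}: several bidders can each erase all rival values, and so each must be served.

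\section{Model}\label{sec:model}

\subsection{Environment}
A seller offers one item to $n$ bidders with quasilinear preferences. Bidder $i$ has a signal $s_i\in S_i\subseteq\mathbb R$ and a valuation function $v_i:\prod_j S_j\to\mathbb R_+$. Her \emph{type} is the pair $(s_i,v_i)$, and both components are private. At a given type profile, her \emph{value} is the number $w_i=v_i(\mathbf s)$. The \emph{shadow value} of bidder $j$ from the viewpoint of bidder $i$ is
\[
 \ell_{ij}=\inf_{t\in S_i}v_j(t,\mathbf s_{-i})\le w_j .
\]
For $j\ne i$, it does not depend on the type of bidder $i$.

We consider three classes of valuations.
\begin{itemize}
\item A valuation is \emph{SOS} if it is nondecreasing and the gain from raising any one signal is nonincreasing in the other signals.
\item With binary signals $s_j\in\{0,1\}$, it is \emph{additive} if $v(\mathbf s)=a_0+\sum_j a_js_j$ with nonnegative coefficients. Additive valuations are SOS.
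\item It is \emph{$d$-self-bounding} if, for every $\mathbf s$,
\[
 \sum_{i=1}^n\Bigl(v(\mathbf s)-\inf_{t\in S_i}v(t,\mathbf s_{-i})\Bigr)\le d\,v(\mathbf s).
\]
\end{itemize}
As in \citet{EFGMM2023}, self-bounding valuations need not be monotone. They show that every SOS valuation is $1$-self-bounding.

\subsection{Desiderata}
A mechanism maps reported types from a given class to winning probabilities $x_i\ge0$ and expected payments $p_i$. We impose three requirements.
\begin{enumerate}
\item[(F)] \textbf{Feasibility.} $\sum_i x_i\le1$ at every profile.
\item[(IC)] \textbf{Truthfulness.} Whenever the others report their true types, bidder $i$ maximizes $w_ix_i-p_i$ by reporting hers.
\item[(IR)] \textbf{Participation.} $w_ix_i-p_i\ge0$ at truthful reports.
\end{enumerate}
The mechanism has \emph{ratio} $R$ if $\sum_iw_ix_i\ge\max_iw_i/R$ at every profile. We write $\rho=1/R$ for the guaranteed fraction of welfare.

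\subsection{Reformulation with leave-one-out menus}
Once the other types are fixed, a bidder's type affects her payoff only through the number $w_i$. This reduces truthfulness to monotonicity in that number.

\begin{lemma}\label{lem:menu}
\leavevmode
\begin{enumerate}
\item Suppose \textup{(IC)} holds. If two profiles differ only in the type of bidder $i$, and her value is strictly higher at the second, then her winning probability is weakly higher at the second.
\item Suppose $x_i=X_i(w_i)$, where $X_i$ is a nondecreasing function determined by the other bidders' reports. Then some payments satisfy \textup{(IC)} and \textup{(IR)}.
\end{enumerate}
\end{lemma}

The lemma is the argument of \citet{Myerson1981}, adapted to this model by \citet{EGZ2022}. All proofs are in Appendix~\ref{app:proofs}.

\subsection{Remarks}
Part (1) of the lemma is stronger than its public counterpart in two ways. A bidder's allocation cannot respond to \emph{whose} signals her value comes from. Nor can it reward her for a high signal that leaves her own value unchanged. The next section uses both restrictions. Our lower bounds need only (F) and (IC).

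\section{Three-bidder benchmark}\label{sec:three}

\subsection{Motivating example}
Suppose that a mechanism guaranteed exactly half of the optimal welfare. We ignore small perturbations for now, and treat Lemma~\ref{lem:menu} as if it also applied to equal values. Place three bidders on a cycle, with
\[
 v_1=6s_3+s_2,\qquad v_2=6s_1+s_3,\qquad v_3=6s_2+s_1 .
\]
When all signals equal one, every value is $7$. Some bidder wins with probability at most $1/3$, and by rotating labels we may call her bidder $1$. Table~\ref{tab:chain} starts from this profile and changes one type at a time.

\begin{table}[ht]
\centering
\begin{tabular}{clcc}
\toprule
Profile & Change from the previous profile & Signals & Values\\
\midrule
A & none & $(1,1,1)$ & $(7,7,7)$\\
B & bidder 1: signal $0$, valuation $7s_2$ & $(0,1,1)$ & $(7,1,6)$\\
C & bidder 3: signal $0$, valuation $6s_2$ & $(0,1,0)$ & $(7,0^+,6)$\\
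D & bidder 2: signal $0$ & $(0,0,0)$ & $(0,0^+,0)$\\
\bottomrule
\end{tabular}
\caption{Four linked profiles. The entry $0^+$ is a tiny positive value.}
\label{tab:chain}
\end{table}

Read the table from the bottom. At D, only bidder $2$ values the item, so she must win with probability at least $1/2$. She keeps this probability at C, where it is wasted. The remaining half must then go entirely to bidder $1$, and bidder $3$ gets nothing.

Bidder $3$ has the same value at B, so she gets nothing there either. Bidder $1$ gets at most $1/3$ at B, as she does at A. Welfare at B is therefore at most $7\cdot\frac13+1\cdot\frac23=3$, which is less than half of $7$.

\subsection{The limits of private valuations}
Keeping track of the slack in this argument gives a quantitative bound.

\begin{theorem}[Beyond Factor Two]\label{thm:separation}
Let $n\ge3$ and let signals be binary. Every feasible and truthful mechanism for private additive valuations has ratio at least
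\[
 \frac{77}{38}=2+\frac1{38}.
\]
This holds even if each valuation is required to be strictly increasing in the bidder's own signal.
\end{theorem}

\citet{AmerTalgamCohen2021} prove the following. With binary signals and public SOS valuations that are strictly increasing in the own signal, a feasible, ex post truthful and individually rational mechanism attains ratio $2$ for any number of bidders. Together with Theorem~\ref{thm:separation}, this gives the separation.

\begin{corollary}\label{cor:separation}
With binary signals and $n\ge3$ bidders, the optimal ratio for SOS valuations is strictly larger when valuation functions are private than when they are public.
\end{corollary}

The example is minimal in two respects. With two bidders, a fair coin attains ratio $2$. Ratio $2$ is also attainable for any $n$ if, at each profile, at most one signal can lower any given value \citep{EFMM2024}. In our cycle, each value depends on two rivals' signals.

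\section{General self-bounding environment}\label{sec:general}

We now allow any number of bidders, arbitrary signal spaces and $d$-self-bounding valuations.

\subsection{The welfare-target mechanism}
For a vector $\mathbf u\in\mathbb R^n_+$, define the threshold
\[
 \tau(\mathbf u)=\max_{\emptyset\ne A\subseteq\{1,\dots,n\}}
 \frac{\sum_{j\in A}u_j-\max_{j\in A}u_j}{|A|}.
\]
If each bidder received the share $(1-\tau(\mathbf u)/u_j)^+$, welfare would be $\sum_j(u_j-\tau(\mathbf u))^+$. The threshold is chosen so that these shares reach the first-best welfare.

\begin{lemma}\label{lem:threshold}
The function $\tau$ is nondecreasing and positively homogeneous, and $\sum_j(u_j-\tau(\mathbf u))^+\ge\max_ju_j$.
\end{lemma}

For instance, let one bidder have value $1$ and many others have value $1/2$. The threshold is just below $1/2$. The leader receives a share of about $1/2$, and the others divide a total share of about $1$. Each group contributes half of the target.

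Shares computed from the true values would not be truthful, because a bidder's signal moves her rivals' values. We therefore compute her share from her \emph{view} $\mathbf u^i$, where $u^i_i=w_i$ and $u^i_j=\ell_{ij}$ for $j\ne i$. The \textbf{welfare-target mechanism} sets
\[
 y_i=\Bigl(1-\frac{\tau(\mathbf u^i)}{w_i}\Bigr)^+,
 \qquad x_i=\frac{y_i}{d+4},
\]
with $y_i=0$ when $w_i=0$.

\begin{theorem}[Welfare-Target Mechanism]\label{thm:upper}
For private $d$-self-bounding valuations, the welfare-target mechanism is feasible and has ratio $d+4$. It admits payments that make it truthful and individually rational.
\end{theorem}

\subsection{Pricing influence}
Truthfulness and the welfare guarantee follow quickly from the two lemmas. The difficulty is feasibility. Each bidder sees weaker rivals than she really has, and many bidders may each see themselves as the leader.

\begin{proposition}\label{prop:feasible}
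If all valuations are $d$-self-bounding, then $\sum_iy_i\le d+4$ at every profile.
\end{proposition}

The proof selects a group of high-value bidders and measures the fraction by which each bidder's signal can lower the group's total value, after capping the largest value at the second largest. Self-bounding limits the sum of these fractions to $d$. A bidder outside the group never receives a share larger than her fraction. Members of the group may receive more, but by at most $4$ in total.

The group must be chosen with care. The threshold ignores the highest value in each view, so a bidder can gain a share while leaving one strong rival untouched. If the group were too small, this saving would multiply $d$. We enlarge the group until the gap between its values and those of the outsiders offsets the saving.

\subsection{A nearly matching lower bound}
If at most $d$ signals can lower any value, the optimal ratio is exactly $d+1$ \citep{EGZ2022,EFMM2024}. Allowing the same total influence to be spread over many signals is strictly more costly.

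\begin{theorem}[The Cost of Diffuse Influence]\label{thm:lower}
Let $d,m\ge1$ be integers, and consider $(d+1)(d+m+1)$ bidders with binary signals. Every feasible and truthful mechanism for private $d$-self-bounding valuations has ratio at least
\[
 d+1+\Bigl(1+\frac{m+1}{d}+\frac1m\Bigr)^{-1}.
\]
\end{theorem}

The construction combines diffuse and concentrated influence. At one profile, many contenders each have a moderate influence on the others, so one of them must receive a small probability. She then lowers her signal and becomes the clear leader, without gaining probability. At this new profile, $d$ nearly worthless bidders can each erase all values, and each must be served. The probability that remains has to produce the missing welfare from the weaker contenders, which is expensive.

\subsection{Takeaways: the optimal ratio}
Let $R^\star(d)$ be the infimum of the ratios that can be guaranteed for all numbers of bidders and all signal spaces. Taking $m=\lceil\sqrt d\,\rceil$ in Theorem~\ref{thm:lower} gives the following.

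\begin{corollary}\label{cor:ratio}
For every integer $d\ge1$, we have $R^\star(d)>d+1$ and
\[
 d+2-\frac4{\sqrt d}\;\le\;R^\star(d)\;\le\;d+4 .
\]
In addition, $R^\star(1)\ge9/4$.
\end{corollary}

Each additional unit of influence thus costs one unit of approximation ratio in the long run. The valuations in Theorem~\ref{thm:lower} are not monotone. For monotone $d$-self-bounding valuations, Theorem~\ref{thm:upper} and the bound of \citet{EGZ2022} place the optimal ratio between $d+1$ and $d+4$.

\section{Concluding remarks}
Privacy of valuation functions reduces the welfare that an auction can guarantee, even with three bidders and additive valuations. At the same time, the worst-case loss for self-bounding valuations is determined, up to an additive constant, by the total influence of the signals.

The exact ratio for private SOS valuations remains open. Corollary~\ref{cor:ratio} suggests where to look: a mechanism that works for all $1$-self-bounding valuations cannot go below $9/4$, so any better guarantee must use more of the SOS structure. Our arguments also do not decide whether ratio $2$ is attainable with public SOS valuations and more than two signal levels.

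\appendix
\section{Proofs of Lemmas and Theorems}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:menu}}
Fix the other bidders' types. Suppose two types of bidder $i$ have values $w<w'$ and receive $(x,p)$ and $(x',p')$. Truthfulness gives $wx-p\ge wx'-p'$ and $w'x'-p'\ge w'x-p$. Adding these yields $(w'-w)(x'-x)\ge0$, which proves (1).

For (2), charge $zX_i(z)-\int_0^zX_i(t)\,\mathrm dt$ when bidder $i$'s reported valuation, evaluated at the reported signals, equals $z$. If the others are truthful and her value is $w$, her payoff is
\[
 (w-z)X_i(z)+\int_0^zX_i(t)\,\mathrm dt\le\int_0^wX_i(t)\,\mathrm dt,
\]
because $X_i$ is nondecreasing. A truthful report induces $z=w$ and attains the right-hand side, which is nonnegative. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:separation}}
Suppose a mechanism guarantees a fraction $\rho$ of the optimal welfare, and fix $\gamma>0$. Each bidder $j>3$ has signal $0$ and valuation $\gamma s_j$ throughout, and hence value zero. For the first three bidders, with indices modulo $3$, let
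\[
 v_i(\mathbf s)=\gamma(1+s_i)+6s_{i-1}+s_{i+1}.
\]

\emph{Profile} A. All three signals equal one, so all three values equal $7+2\gamma$. Some bidder wins with probability at most $1/3$. The profile is invariant under rotation, so we may label her bidder $1$.

\emph{Profile} B. Change bidder $1$'s type to signal $0$ and valuation $\gamma s_1+7s_2$. The values become $(7,\,1+2\gamma,\,6+2\gamma)$. Her value has strictly fallen, so Lemma~\ref{lem:menu} gives
\begin{equation}\label{eq:AB}
 x_1(\mathrm B)\le x_1(\mathrm A)\le1/3 .
\end{equation}

\emph{Profile} C. Starting from B, change bidder $3$'s type to signal $0$ and valuation $\gamma s_3+(6+3\gamma)s_2$. The values become $(7,\,2\gamma,\,6+3\gamma)$. Her value has strictly risen, so
\begin{equation}\label{eq:BC}
 x_3(\mathrm B)\le x_3(\mathrm C).
\end{equation}

\emph{Profile} D. Starting from C, change bidder $2$'s signal to $0$. The values become $(0,\gamma,0)$, so the welfare guarantee forces $x_2(\mathrm D)\ge\rho$. Her value is strictly higher at C, so
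\begin{equation}\label{eq:CD}
 x_2(\mathrm C)\ge\rho .
\end{equation}
Every valuation used is additive and strictly increasing in the own signal.

At C, feasibility and \eqref{eq:CD} give $x_1(\mathrm C)+x_3(\mathrm C)\le1-\rho$. The welfare guarantee then implies
\[
 7\rho\le7x_1(\mathrm C)+6x_3(\mathrm C)+3\gamma\le7(1-\rho)-x_3(\mathrm C)+3\gamma .
\]
With \eqref{eq:BC}, this gives $x_3(\mathrm B)\le7(1-2\rho)+3\gamma$. At B, the welfare guarantee, feasibility and \eqref{eq:AB} give
\begin{align*}
 7\rho&\le7x_1(\mathrm B)+x_2(\mathrm B)+6x_3(\mathrm B)+2\gamma\\
 &\le1+6x_1(\mathrm B)+5x_3(\mathrm B)+2\gamma\\
 &\le3+35(1-2\rho)+17\gamma .
\end{align*}
Hence $77\rho\le38+17\gamma$. Since $\gamma>0$ is arbitrary, $\rho\le38/77$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:threshold}}
The numerator in the definition of $\tau$ equals $\min_{k\in A}\sum_{j\in A\setminus\{k\}}u_j$, which is nondecreasing and positively homogeneous. So is $\tau$.

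Let $A$ attain the maximum. If $A$ contains no largest coordinate of $\mathbf u$, replace its largest element by such a coordinate. This changes neither the numerator nor $|A|$. We may therefore assume $\max_{j\in A}u_j=\max_ju_j$, and then
\[
 \sum_j(u_j-\tau(\mathbf u))^+\ge\sum_{j\in A}u_j-|A|\,\tau(\mathbf u)=\max_ju_j .
\]
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:feasible}}
Relabel the bidders so that $w_1\ge\dots\ge w_n$, and set $w_{n+1}=0$. Each $y_i$ is at most one, and $y_i=0$ when $w_i=0$. We may therefore assume $n\ge3$ and $w_3>0$.

\emph{Step 1: the group.} Let $K\in\{3,\dots,n\}$ be the smallest index with $(K-1)w_{K+1}\le w_3+\dots+w_K$. Such an index exists because $w_{n+1}=0$. Put $Q=w_3+\dots+w_K$. Then
\begin{equation}\label{eq:group}
 (K-1)w_i\ge Q\quad(3\le i\le K),
 \qquad
 (K-1)w_i\le Q\quad(i>K).
\end{equation}
The second inequality follows from the definition of $K$. The first is immediate if $K=3$. If $K>3$, minimality gives $(K-2)w_K>Q-w_K$, which implies it. In particular, $w_K>0$.

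\emph{Step 2: the prices.} Let $A=\{1,\dots,K\}$. Put $c_1=w_2$ and $c_j=w_j$ for $2\le j\le K$, and let
\[
 P=\sum_{j\in A}c_j=2w_2+Q,
 \qquad
 \Delta_i=\sum_{j\in A\setminus\{i\}}c_j\Bigl(1-\frac{\ell_{ij}}{w_j}\Bigr)\ge0 .
\]
Since $v_j$ is $d$-self-bounding, $\sum_{i\ne j}(1-\ell_{ij}/w_j)\le d$ for every $j\in A$. Hence
\begin{equation}\label{eq:budget}
 \sum_i\Delta_i\le dP .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 Py_i\le\Delta_i\quad(i>K),
 \qquad
 Py_i\le\Delta_i+Kw_i-Q\quad(3\le i\le K).
\end{equation}
By \eqref{eq:group}, both inequalities hold when $y_i=0$. So fix $i\ge3$ with $y_i>0$, and write $y=y_i$, $w=w_i$ and $\Delta=\Delta_i$. Then $\tau(\mathbf u^i)=w(1-y)$.

\emph{Step 3: a lower bound on the threshold.} Define $\tilde{\mathbf u}$ by $\tilde u_i=w$, by $\tilde u_j=c_j\ell_{ij}/w_j$ for $j\in A\setminus\{i\}$, and by $\tilde u_j=0$ otherwise. Then $\tilde{\mathbf u}\le\mathbf u^i$, and every coordinate of $\tilde{\mathbf u}$ is at most $w_2$.

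Taking two-element sets in the definition of $\tau$ shows that $\tau(\mathbf u^i)\ge\min\{w,u^i_j\}/2$ for every $j\ne i$. If $y>1/2$, it follows that $u^i_j<w$ for every $j\ne i$. Thus $\max_j\tilde u_j\le\mu$, where
\[
 \mu=\begin{cases}w,&y>1/2,\\ w_2,&y\le1/2.\end{cases}
\]
The coordinates of $\tilde{\mathbf u}$ sum to $P+w-\Delta$ if $i>K$, and to $P-\Delta$ if $i\le K$. Using $\tau(\mathbf u^i)\ge\tau(\tilde{\mathbf u})$ and the set $A\cup\{i\}$, we obtain
\begin{align}
 \Delta&\ge P+w-\mu-(K+1)w(1-y)&&\text{if }i>K,\label{eq:out}\\
 \Delta&\ge P-\mu-Kw(1-y)&&\text{if }i\le K.\label{eq:in}
\end{align}

\emph{Step 4: bidders outside the group.} Let $i>K$. By \eqref{eq:group} and $w\le w_2$, we have $(K+1)w\le P$. Inequality \eqref{eq:out} rearranges to
\[
 \Delta-Py\ge\bigl(P-(K+1)w\bigr)(1-y)+w-\mu .
\]
If $y>1/2$, then $\mu=w$ and the right-hand side is nonnegative. If $y\le1/2$, it is at least
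\[
 \frac{P-(K+1)w}{2}+w-w_2=\frac{Q-(K-1)w}{2}\ge0 .
\]
This proves the first part of \eqref{eq:claim}.

\emph{Step 5: bidders inside the group.} Let $3\le i\le K$. Inequality \eqref{eq:in} rearranges to
\[
 Py-\Delta\le(Kw-P)(1-y)+\mu .
\]
We bound the right-hand side in three cases, using $Kw-Q\ge w$ from \eqref{eq:group}.
\begin{itemize}
\item If $Kw\ge P$, it is at most $Kw-P+w_2\le Kw-Q$.
\item If $Kw<P$ and $y>1/2$, it is at most $\mu=w\le Kw-Q$.
\item If $Kw<P$ and $y\le1/2$, it is at most $\frac12(Kw-P)+w_2=\frac12(Kw-Q)\le Kw-Q$.
\end{itemize}
This proves the second part of \eqref{eq:claim}.

\emph{Step 6: summation.} We have $\sum_{i=3}^K(Kw_i-Q)=KQ-(K-2)Q=2Q\le2P$. Combining $y_1+y_2\le2$ with \eqref{eq:claim} and \eqref{eq:budget} gives
\[
 \sum_iy_i\le2+\frac{dP+2Q}{P}\le d+4 .
\]
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:upper}}
Feasibility is Proposition~\ref{prop:feasible}.

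The shadow values in the view $\mathbf u^i$ depend only on the other bidders' reports. For $w_i>0$, homogeneity gives $\tau(\mathbf u^i)/w_i=\tau(\mathbf u^i/w_i)$. The $i$th coordinate of $\mathbf u^i/w_i$ equals one, and the others are nonincreasing in $w_i$. Since $\tau$ is nondecreasing, $y_i$ is nondecreasing in $w_i$. Lemma~\ref{lem:menu} then supplies payments satisfying (IC) and (IR).

Finally, $\mathbf u^i\le\mathbf w=(w_1,\dots,w_n)$. By Lemma~\ref{lem:threshold},
\[
 \sum_iw_iy_i=\sum_i\bigl(w_i-\tau(\mathbf u^i)\bigr)^+
 \ge\sum_i\bigl(w_i-\tau(\mathbf w)\bigr)^+\ge\max_iw_i .
\]
Dividing by $d+4$ gives the ratio. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:ratio}}
Put $k=d+m+1$ and $u=m/(d+m)$, and fix $\gamma\in(0,1)$. There are $k$ \emph{contenders}. Each contender $i$ has a set $H_i$ of $d$ \emph{auxiliary} bidders, and these sets are disjoint. Identify a signal profile with the set $L$ of bidders whose signal is zero. Call $L$ \emph{blocked} if $L=\{i,h\}$ for some contender $i$ and some $h\in H_i$. Contender $j$ has valuation
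\[
 v_j(L)=\begin{cases}
 0,&L\text{ is blocked},\\
 u,&L=\{i\}\text{ for a contender }i\ne j,\\
 1,&\text{otherwise}.
 \end{cases}
\]
Each auxiliary bidder has value $0$ at blocked profiles and $\gamma$ elsewhere.

\emph{The valuations are $d$-self-bounding.} For a contender $j$ and each $L$, we sum the drops in $v_j$ caused by flipping a single signal.
\begin{itemize}
\item If $L=\emptyset$, there are $k-1$ drops of size $1-u$, and they sum to $d$.
\item If $L=\{i\}$ for a contender $i$, the only drops lead to the $d$ blocked profiles containing $i$. They sum to $d\,v_j(L)$.
\item If $L=\{h\}$ for an auxiliary bidder $h$, there is one drop, of size $1$.
\item If $|L|=2$ and $L$ is not blocked, there are at most two drops, each of size $1-u\le d/2$.
\item If $|L|=3$, there is one drop of size $1$ for each blocked pair inside $L$. Two such pairs must share their contender, so there are at most $\min\{2,d\}$ of them.
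\item If $L$ is blocked or $|L|\ge4$, there is no drop.
\end{itemize}
In every case the sum is at most $d\,v_j(L)$. The same check applies to auxiliary bidders, for whom only drops to blocked profiles occur. Constant valuations, and positive multiples of $d$-self-bounding valuations, are also $d$-self-bounding.

\emph{The bound.} Suppose a mechanism guarantees a fraction $\rho$. At $L=\emptyset$, some contender $i$ wins with probability at most $1/k$. Let B be the profile obtained by changing her type to signal $0$ and valuation $(1-\gamma)v_i$. Her value falls from $1$ to $1-\gamma$, so $x_i(\mathrm B)\le1/k$ by Lemma~\ref{lem:menu}.

Fix $h\in H_i$. Starting from B, change $h$'s type to signal $0$ and the constant valuation $\gamma/2$. The resulting signal profile is blocked, so $h$ is the only bidder with a positive value and wins with probability at least $\rho$. Her value at B is $\gamma>\gamma/2$, so $x_h(\mathrm B)\ge\rho$.

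At B, the contenders therefore share probability at most $1-d\rho$, and all of them except $i$ have value $u$. The welfare guarantee implies
\[
 \rho(1-\gamma)\le x_i(\mathrm B)+u\bigl(1-d\rho-x_i(\mathrm B)\bigr)+\gamma
 \le\frac{1-u}{k}+u(1-d\rho)+\gamma .
\]
Let $\gamma\to0$ and write $t=d/k$. Then
\[
 \frac1\rho\ge\frac{1+du}{u+(1-u)/k}=\frac{d+m+dm}{m+t}=d+1+\frac{mt}{m+t},
\]
where the last step uses $d-(d+1)t=mt$. Since $1/t=1+(m+1)/d$, this is the bound in Theorem~\ref{thm:lower}.

The bound is strictly larger than $d+1$, and it equals $9/4$ when $d=m=1$. For $m=\lceil\sqrt d\,\rceil$, we have $z:=(m+1)/d+1/m\le2/\sqrt d+2/d\le4/\sqrt d$. Since $(1+z)^{-1}\ge1-z$, the bound is at least $d+2-4/\sqrt d$. Together with Theorem~\ref{thm:upper}, this proves Corollary~\ref{cor:ratio}. \hfill$\square$

\end{document}
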